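Claude

*Autonomous unpublished manuscript*

# A Short Proof of the Complete Hyperbolicity of Transverse Cylindric Billiards

**Abstract.** N. Simányi proved that a billiard in a flat torus with a transverse system of cylindric scatterers has nonzero relevant Lyapunov exponents almost everywhere. His theorem covers all hard ball systems. We give a short, elementary proof of it. One commutator identity shows that, in any cylindric billiard, almost every trajectory is either sufficient or eventually respects an orthogonal splitting of the space. Under transverseness, Lebesgue's density theorem shows that the second alternative has measure zero.

## 1. Introduction

The ergodic hypothesis for hard balls on a torus was stated by Ya. G. Sinai in 1963. The case of two balls was settled in [Sin(1970)] and [S-Ch(1987)]. With three or more balls the scatterers in the configuration space are cylinders, so one collision expands only some of the directions. One must then show that the collisions of a typical trajectory, taken together, expand all of them. Such a trajectory is called *sufficient*.

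D. Szász singled out cylindric billiards as the natural setting for this problem, see [Sz(1994)]. In [S-Sz(1999)] Simányi and Szász proved complete hyperbolicity for hard ball systems with typical masses and torus size, by an algebraic study of the complexified dynamics. Simányi [Sim(2002)] then removed the exceptional parameters and extended the result to all transverse cylindric billiards. For the later work on ergodicity we refer to the survey [Sz(2017)].

This paper gives a new proof of the theorem of [Sim(2002)]. Statement numbers from that paper refer to its preprint of June 1999.

**1.1. Cylindric billiards.** Let $\mathcal L$ be a lattice in $\mathbb R^d$, $d\ge2$, and let $\mathbb T^d=\mathbb R^d/\mathcal L$. For $i=1,\dots,k$ (where $k\ge1$) we are given a point $b_i\in\mathbb R^d$, a radius $r_i>0$, and a subspace $A_i\subset\mathbb R^d$ spanned by vectors of $\mathcal L$. The *base space* $L_i=A_i^\perp$ is required to have dimension at least two. The cylinder $C_i$ is the open $r_i$-neighbourhood of its *axis* $b_i+A_i+\mathcal L$. We regard it as a subset of $\mathbb T^d$ or of $\mathbb R^d$, as convenient.

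The table $\mathbf Q=\mathbb T^d\setminus\bigcup_i C_i$ is assumed to have nonempty interior. The billiard flow $S^t$ acts on $\mathbf M=\mathbf Q\times\mathbb S^{d-1}$ by free motion and specular reflection. It preserves the normalized Liouville measure $\mu$.

**1.2. Transitive and transverse systems.** Let $\mathcal G_i\subset\mathrm{SO}(d)$ be the group of rotations fixing $A_i$ pointwise. Following [S-Sz(2000)], a set $I\subset\{1,\dots,k\}$ is *transitive* if the groups $\mathcal G_i$, $i\in I$, generate a group acting transitively on $\mathbb S^{d-1}$.

Following [Sim(2002)], the billiard is *transverse* if for every non-transitive $I$ there is an index $l$ such that the orthogonal projection of $A_l$ to $\sum_{i\in I}L_i$ is onto.

**Theorem** (Simányi). *A transverse cylindric billiard flow is completely hyperbolic: all its relevant Lyapunov exponents are nonzero almost everywhere. Consequently it has at most countably many ergodic components, each of positive measure, and it is a Bernoulli flow on each of them.*

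**Corollary of the theorem.** *Every system of $N\ge2$ hard balls in $\mathbb T^\nu$, $\nu\ge2$, with arbitrary positive masses, is completely hyperbolic after the standard reductions.*

The second sentence of the theorem follows from the first by the general theory quoted in 2.6, exactly as in [Sim(2002)]. The first sentence is proved here from the standard facts about billiard flows recalled in 2.3, together with textbook analysis and ergodic theory.

**Organization of the paper.** Section 2 collects standard material. The proof then has two steps.

**Step 1 (geometric part, Section 3).** *Almost every trajectory of any cylindric billiard is sufficient or eventually splitting.*

The corresponding part of [Sim(2002)] uses an auxiliary space of paths in which the cylinders move independently. It also needs a comparison of two kinds of perturbations from [S-Sz(2000)], an induction comparing generic ranks, and the existence of combinatorially rich collision sequences. We replace all of this by the identity (3.5), applied to the actual billiard.

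Two ingredients come from those papers. The manifold of final velocities of a parallel beam appears in Lemma 3.16 of [Sim(2002)], and the rotations of the base spaces come from [S-Sz(2000)].

**Step 2 (dynamical part, Section 4).** *In a transverse billiard the eventually splitting trajectories form a null set.*

This is Main Lemma 4.4 of [Sim(2002)]. Its predecessor for hard balls is Theorem 5.1 of [S-Sz(1999)]. Like Simányi, we use the free motion along the common generators of the cylinders involved. His proof also needs hyperbolicity, Pesin theory and mixing for sub-billiards. Ours is a density point argument that uses no ergodic property of any sub-billiard.

## 2. Prerequisites

**2.1. Splitting.** A set $I\subset\{1,\dots,k\}$ *splits* if there is a subspace $E$, with $0\ne E\ne\mathbb R^d$, such that each $L_i$, $i\in I$, lies in $E$ or in $E^\perp$. In particular the empty set splits.

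In this situation all the $\mathcal G_i$, $i\in I$, preserve $E$, so $I$ is not transitive. Hence transverseness implies the following property, and this is all we use of it:

$$
\text{for every splitting } I \text{ there is an } l \text{ with }\quad A_l+\bigcap_{i\in I}A_i=\mathbb R^d. \tag{T}
$$

The empty intersection is $\mathbb R^d$. The equation in (T) can also be written as $L_l\cap\sum_{i\in I}L_i=0$.

**2.2. Hard ball systems.** After the standard reductions, a hard ball system is a cylindric billiard whose velocity space is

$$
\mathcal Z=\Big\{w\in(\mathbb R^\nu)^N:\ \sum_a m_aw_a=0\Big\},\qquad \langle w,w'\rangle=\sum_a m_a\langle w_a,w'_a\rangle .
$$

There is one cylinder for each pair $\{a,b\}$ of balls. Its base space is $L_{ab}=\{w\in\mathcal Z: w_c=0\text{ for }c\ne a,b\}$, see Section 4 of [S-Sz(2000)].

To check (T), view $I$ as a graph on $\{1,\dots,N\}$. If the graph is connected, its base spaces span $\mathcal Z$. Adjacent edges have non-orthogonal base spaces, so all of them would lie on one side of a splitting. Thus a connected $I$ does not split.

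If the graph is disconnected, take $a$ and $b$ in different components. Every vector in the span of the base spaces of $I$ has zero total momentum on each component. The only vector of $L_{ab}$ with this property is $0$. So (T) holds.

**2.3. The linearized flow.** A collision is *regular* if it is not tangential and its point lies on only one of the round cylinders in $\mathbb R^d$ that make up the scatterers. Almost every trajectory is defined for all times, has only regular collisions, and has finitely many of them in bounded time intervals. Collisions are distributed with density proportional to $\cos\varphi$, where $\varphi$ is the angle of incidence. For these facts see Chapter 6 of [C-F-S(1982)].

Let $\mathbf M^0$ be the set of phase points with such a trajectory. Initial points are always taken in the interior of $\mathbf M$.

For a tangent vector $\xi=(\delta q,\delta v)$ write $\xi_t=DS^t\xi=(\delta q_t,\delta v_t)$. A free flight of length $t$ acts by $(\delta q,\delta v)\mapsto(\delta q+t\,\delta v,\delta v)$.

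Consider a collision with $C_i$, with incoming velocity $v$ and unit normal $n\in L_i$. Let $R$ be the reflection across $n^\perp$, let $V$ be the projection onto $n^\perp$ along $v$, and let $P_i$ be the orthogonal projection onto $L_i$. The collision point varies by $V\delta q$, and the normal varies by $r_i^{-1}P_iV\delta q$. Differentiating the reflection law gives the usual formula (see §3 of [S-Ch(1987)]):

$$
(\delta q,\delta v)\longmapsto\big(R\,\delta q,\ R(\delta v+K\delta q)\big),\qquad K=\frac{2\cos\varphi}{r_i}\,V^*P_iV .
$$

The operator $K$ is symmetric and positive semi-definite, and

$$
\ker K=A_i+\mathbb Rv,\qquad \|K\|\le \frac{2}{r_i\cos\varphi}.
$$

The spaces $\mathcal T_x=v^\perp\times v^\perp$, where $x=(q,v)$, form an invariant bundle. The *relevant* Lyapunov exponents are those of this bundle.

For $|t|\le1$, the quantity $\log\|DS^t\|$ is at most $1+\sum\|K\|$, the sum being over the collisions in $[-1,1]$. This bound is integrable because of the density $\cos\varphi$. Hence Oseledets' theorem applies.

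**2.4. Neutral spaces and sufficiency.** These notions go back to [S-Ch(1987)] and [K-S-Sz(1990)].

Let $\mathbf M_j$ be the open set of interior phase points whose first $j$ collisions exist and are regular. On $\mathbf M_j$, let $C_{\sigma(j)}$ be the cylinder of the $j$-th collision, $R_j$ and $K_j$ its operators, and $v_j$ the velocity just after it. Let $v_0$ be the initial velocity. The label $\sigma(j)$ is locally constant, and $v_j$ is real analytic by the implicit function theorem.

The *neutral spaces* are defined by

$$
\mathcal N_0=\mathbb R^d,\qquad 
\mathcal N_j=R_j\big(\mathcal N_{j-1}\cap\ker K_j\big),\qquad
\ker K_j=A_{\sigma(j)}+\mathbb Rv_{j-1}. \tag{2.4.1}
$$

Always $v_j\in\mathcal N_j$. A point is *sufficient* if $\mathcal N_j=\mathbb Rv_j$ for some $j$, and then this holds for all later $j$ as well.

Put $\Phi(\xi)=\langle\delta q,\delta v\rangle$.

**Lemma 2.4.2.** *Let $x\in\mathbf M_j$, and let $T$ be a time in the free flight following the $j$-th collision.*

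(a) *$\Phi(\xi_T)\ge\Phi(\xi)$. Equality holds if and only if $\delta v=0$ and $R_j\cdots R_1\delta q\in\mathcal N_j$, and in that case $\delta v_T=0$.*

(b) *The image of the partial derivative $\partial v_j/\partial q$ is $\mathcal N_j^\perp$.*

**Proof.** (a) The form $\Phi$ increases by $t|\delta v|^2$ in a flight and by $\langle K\delta q,\delta q\rangle$ at a collision. All increments vanish exactly when $\delta v=0$ initially and $\delta q\in\ker K$ at every collision. Then $\delta v$ stays zero and $\delta q$ is merely reflected, so the assertion follows from (2.4.1).

(b) Start with $\xi=(\delta q,0)$, so that $\delta v_T=(\partial v_j/\partial q)\,\delta q$. If $\delta v_T=0$, then $\Phi(\xi_T)=0=\Phi(\xi)$. By (a), the kernel of $\partial v_j/\partial q$ therefore has the same dimension as $\mathcal N_j$.

It remains to show that $\delta v_T\perp\mathcal N_j$, which we do by induction on the collisions. Suppose $\delta v\perp\mathcal N_{i-1}$ just before the $i$-th collision. Since $K_i\delta q\perp\ker K_i$, the vector $\delta v+K_i\delta q$ is orthogonal to $\mathcal N_{i-1}\cap\ker K_i$. Hence $\delta v\perp\mathcal N_i$ just after that collision. ∎

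**2.5. From sufficiency to Lyapunov exponents.** The next lemma is a well-known case of Wojtkowski's cone method [W(1985)]. We include a proof for completeness.

**Lemma 2.5.1.** *If almost every point is sufficient, the flow is completely hyperbolic.*

**Proof.** For a positive integer $T$ put

$$
g_T(x)=\min\left\{\frac{\Phi(\xi_T)}{\|\xi_T\|^2}:\ \xi\in\mathcal T_x,\ \|\xi\|=1,\ \Phi(\xi)\ge0\right\}\in[0,1].
$$

Let $x$ be sufficient and $T$ large. By Lemma 2.4.2(a), the equality $\Phi(\xi_T)=\Phi(\xi)$ forces $\xi\in\mathbb Rv\times\{0\}$, which meets $\mathcal T_x$ only in $0$. Hence $g_T(x)>0$.

The Birkhoff average $\bar g_T$ is positive almost everywhere on $\{g_T>0\}$, because $g_T$ has zero integral over the invariant set $\{\bar g_T=0\}$. So for almost every $x$ there is a $T$ with $g_T(x)>0$ and $\bar g_T(x)>0$.

Take such $x$ and $T$, and a nonzero $\xi\in\mathcal T_x$ with $\Phi(\xi)\ge0$. Then $\Phi(\xi_t)\ge0$ for $t\ge0$, and $\Phi(\xi_t)>0$ for $t\ge T$. The length $|\delta q_t|$ is continuous across collisions. For $t>T$, outside a discrete set,

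$$
\frac{d}{dt}\log|\delta q_t|=\frac{\Phi(\xi_t)}{|\delta q_t|^2}\ge g_T(S^{t-T}x).
$$

Thus $\xi_t$ grows exponentially as $t\to+\infty$, with rate at least $\bar g_T(x)$.

The time reversal $(q,v)\mapsto(q,-v)$ preserves $\mu$ and changes the sign of $\Phi$. So, almost everywhere, every nonzero $\xi\in\mathcal T_x$ with $\Phi(\xi)\le0$ grows exponentially as $t\to-\infty$. A nonzero vector in an Oseledets space of exponent zero would grow exponentially in neither direction. Hence there is no such vector. ∎

**2.6. Ergodic components.** The following general result is used only for the second sentence of the theorem.

*If the relevant Lyapunov exponents of a semi-dispersing billiard flow, such as a cylindric one, are nonzero almost everywhere, then its ergodic components have positive measure and the flow is a K-flow on each of them* ([K-S(1986)], [S-Ch(1987)]). *On each such component the flow is then Bernoulli* ([C-H(1996)], [O-W(1998)]).

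## 3. Geometric Considerations

Transverseness is not assumed in this section. For a subspace $E$, let $\mathfrak{so}(E)$ be the space of skew-symmetric operators on $\mathbb R^d$ that vanish on $E^\perp$.

**Lemma 3.1.** *Let $E$ and $F$ be non-orthogonal subspaces of dimension at least two. There are $X\in\mathfrak{so}(E)$ and $Y\in\mathfrak{so}(F)$ such that the quadratic form $u\mapsto\langle Xu,Yu\rangle$ is not identically zero.*

**Proof.** Choose unit vectors $e\in E$ and $f\in F$ maximizing $\langle e,f\rangle$. The maximum is positive. Choose unit vectors $e'\in E\cap e^\perp$ and $f'\in F\cap f^\perp$ with $\langle e',f'\rangle\ge0$. By maximality, $e'\perp f$ and $f'\perp e$. Put

$$
Xu=\langle u,e'\rangle e-\langle u,e\rangle e',\qquad Yu=\langle u,f'\rangle f-\langle u,f\rangle f'.
$$

At $u=e'+f'$ the form equals $(1+\langle e',f'\rangle)^2\langle e,f\rangle>0$. ∎

Let $\mathcal E$ be the finite family of nonzero sums of base spaces. For each non-orthogonal pair $E,F\in\mathcal E$ fix operators $X,Y$ as in the lemma. A unit vector is *generic* if none of the resulting finitely many quadratic forms vanishes at it. The generic vectors form an open set of full measure in $\mathbb S^{d-1}$.

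Call $x\in\mathbf M^0$ *typical* if, for every $j$ with $x\in\mathbf M_j$, the velocity $v_j(x)$ is generic and $\dim\mathcal N_j$ is constant near $x$.

**Lemma 3.2.** *Almost every point is typical.*

**Proof.** If $v_j(x)$ is not generic, then $S^tx$ has a non-generic velocity for some rational $t$. By the invariance of $\mu$, such points $x$ form a null set.

By Lemma 2.4.2(b), $d-\dim\mathcal N_j$ is the rank of the analytic matrix function $\partial v_j/\partial q$. On each of the countably many components of $\mathbf M_j$, this rank is maximal outside the zero set of a minor that does not vanish identically. That zero set is closed and has measure zero. ∎

Fix a typical point $x=(q,v)$ with infinitely many forward collisions. From now on, "for $y$ near $x$" means "for all $y=(q',v)$ with $q'$ in some neighbourhood of $q$". The initial velocity is thus kept fixed. The neighbourhood may depend on the number of collisions considered.

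**Definition 3.3.** A space $E\in\mathcal E$ is a *virtual base at step $j$* if

$$
\mathcal N_j(y)\subset E^\perp+\mathbb Rv_j(y)\qquad\text{for } y \text{ near } x .
$$

By (2.4.1), this says that a further collision with a cylinder of base $E$ would not reduce the dimension of the neutral space.

**Lemma 3.4.** *If $E$ and $F$ are non-orthogonal virtual bases at step $j$, then $E+F$ is a virtual base at step $j$.*

**Proof.** The map $q'\mapsto v_j(q',v)$ has constant rank near $q$. By the constant rank theorem, it sends a small neighbourhood of $q$ onto a submanifold $\mathcal V\subset\mathbb R^d$. By Lemma 2.4.2(b), the normal space of $\mathcal V$ at $v_j(y)$ is $\mathcal N_j(y)$. Take the neighbourhood so small that all points of $\mathcal V$ are generic and the inclusions of Definition 3.3 hold for $E$ and $F$.

Let $X,Y$ be the operators fixed for the pair $E,F$. Take any $u=v_j(y)\in\mathcal V$ and any $w\in\mathcal N_j(y)$. There are numbers $\alpha,\beta$ with $w-\alpha u\perp E$ and $w-\beta u\perp F$. Therefore

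$$
Xw=\alpha Xu,\qquad Yw=\beta Yu .
$$

In particular $\langle Xu,w\rangle=-\langle u,Xw\rangle=-\alpha\langle u,Xu\rangle=0$, and likewise $\langle Yu,w\rangle=0$.

Since $u$ and $w$ were arbitrary, the linear vector fields $u\mapsto Xu$ and $u\mapsto Yu$ are tangent to $\mathcal V$ at all its points. Their Lie bracket is then tangent to $\mathcal V$ too, so

$$
0=\langle XYu-YXu,\,w\rangle=-\langle Yu,Xw\rangle+\langle Xu,Yw\rangle=(\beta-\alpha)\,\langle Xu,Yu\rangle . \tag{3.5}
$$

As $u$ is generic, $\alpha=\beta$. Hence $w-\alpha u\perp E+F$. ∎

**Remark.** The numbers $\alpha$ and $\beta$ play the role of the *advances* of collisions, whose comparison is the traditional way of proving sufficiency. Up to sign, they are principal curvatures of $\mathcal V$ in the normal direction $w$. Identity (3.5) is the classical fact that principal directions with different curvatures are orthogonal.

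**Definition 3.6.** A point of $\mathbf M^0$ is *eventually splitting* if there is a splitting set $I$ such that all but finitely many of its forward collisions are with cylinders $C_i$, $i\in I$. This includes the points with only finitely many forward collisions.

**Key Lemma 3.7.** *Every typical point is sufficient or eventually splitting.*

**Proof.** We may assume that $x$ has infinitely many forward collisions. The integers $\dim\mathcal N_j(x)$ do not increase, so they are constant from some index $n$ on. Since $x$ is typical, for each $j\ge n$ we have $\dim\mathcal N_{j+1}(y)=\dim\mathcal N_j(y)$ for $y$ near $x$. By (2.4.1), this means that

$$
L_{\sigma(j+1)}\ \text{ is a virtual base at step } j,\qquad\text{for every } j\ge n. \tag{3.8}
$$

Among all spaces that are virtual bases at some step $\ge n$, choose one of the largest dimension. Call it $E$, and let it be a virtual base at step $m\ge n$. If $E=\mathbb R^d$, then $\mathcal N_m(x)=\mathbb Rv_m(x)$, and $x$ is sufficient. So let $E\ne\mathbb R^d$.

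Suppose that $E$ is a virtual base at some step $j\ge m$, and put $L=L_{\sigma(j+1)}$. If $L$ is not orthogonal to $E$, then $E+L$ is a virtual base at step $j$, by (3.8) and Lemma 3.4. The maximality of $\dim E$ then gives $L\subset E$. Thus in any case

$$
L_{\sigma(j+1)}\subset E\qquad\text{or}\qquad L_{\sigma(j+1)}\subset E^\perp . \tag{3.9}
$$

The normal vector of the $(j+1)$-st collision lies in $L$, so the reflection $R_{j+1}(y)$ preserves $E^\perp$. Hence, for $y$ near $x$,

$$
\mathcal N_{j+1}(y)\subset R_{j+1}(y)\big(E^\perp+\mathbb Rv_j(y)\big)=E^\perp+\mathbb Rv_{j+1}(y).
$$

So $E$ is a virtual base at step $j+1$ as well. By induction, (3.9) holds for all $j\ge m$, and $x$ is eventually splitting. ∎

## 4. Splitting Is Exceptional (Proof of the theorem)

For $I\subset\{1,\dots,k\}$, let $B_I$ be the Borel set of points of $\mathbf M^0$ whose forward collisions are all with cylinders $C_i$, $i\in I$.

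**Main Lemma 4.1.** *Put $Z=\bigcap_{i\in I}A_i$. If $A_l+Z=\mathbb R^d$ for some $l$, then $\mu(B_I)=0$.*

**Proof.** Note that $Z\ne0$, since $A_l\ne\mathbb R^d$. We first find a constant $D$ with the following property:

$$
\text{for every } p\in\mathbb R^d \text{ there is a } \zeta\in Z,\ |\zeta|\le D,\ \text{ with } p+\zeta \text{ on the axis of } C_l. \tag{4.2}
$$

Write $b_l-p=\lambda+h$, with $\lambda\in\mathcal L$ and $h$ in a fixed bounded fundamental domain. Decompose $h=a+\zeta$, with $a\in A_l$ and $\zeta\in Z$ depending linearly on $h$. Then $\zeta$ is bounded, and $p+\zeta=b_l-\lambda-a$ lies on the axis. This proves (4.2).

Now allow all nonzero velocities, by rescaling time, and lift the trajectories to $\mathbb R^d$. Fix an initial position $q$ and a vector $u\in Z^\perp$. Let $\Omega$ be the set of $z\in Z$ such that $u+z\ne0$ and $\big(q,(u+z)/|u+z|\big)\in B_I$. By Fubini's theorem it suffices to show that $\Omega$ is a null set in $Z$.

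For $z\in\Omega$, let $q_z(t)$ be the trajectory starting at $q$ with velocity $u+z$. It meets only the cylinders $C_i$, $i\in I$. These are invariant under translations by $Z$, and their normals lie in $Z^\perp$. So the $Z$-component of $q_z$ moves uniformly with velocity $z$. The $Z^\perp$-component is the billiard trajectory among the cross-sections of these cylinders with initial velocity $u$, and it does not depend on $z$. Consequently

$$
q_{z'}(t)=q_z(t)+t(z'-z)\qquad\text{for all } z,z'\in\Omega,\ t\ge0. \tag{4.3}
$$

Take $z\in\Omega$ and $t>0$, and let $\zeta$ be given by (4.2) for $p=q_z(t)$. The open ball in $Z$ with centre $z+\zeta/t$ and radius $r_l/t$ contains no point $z'$ of $\Omega$. Indeed, by (4.3) such a point would satisfy $|q_{z'}(t)-(p+\zeta)|<r_l$. This would put $q_{z'}(t)$ inside $C_l$, which no trajectory enters.

That ball lies in the ball of radius $(D+r_l)/t$ about $z$, and it fills the fixed fraction $\big(r_l/(D+r_l)\big)^{\dim Z}$ of it. Letting $t\to\infty$, we see that $z$ is not a density point of $\Omega$. As $z\in\Omega$ was arbitrary, $\Omega$ is a null set by Lebesgue's density theorem. ∎

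**Proof of the theorem and of its corollary.** Assume (T). It holds for transverse billiards by 2.1, and for hard ball systems by 2.2.

An eventually splitting point belongs to $S^{-t}B_I$ for some splitting $I$ and some rational $t\ge0$. By (T) and Main Lemma 4.1, each of these countably many sets is null. By Lemma 3.2 and Key Lemma 3.7, almost every point is therefore sufficient.

Lemma 2.5.1 now gives complete hyperbolicity, and 2.6 gives the assertions about the ergodic components. ∎

**Concluding remark.** The connectedness of the interior of $\mathbf Q$, a standing assumption in [Sim(2002)], was not used. Transverseness entered only through Main Lemma 4.1. Thus any cylindric billiard whose eventually splitting points form a null set is completely hyperbolic.
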